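# Double-logarithmic stability for a parabolic inverse problem on every CTA manifold: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng, Duan and Jing proved a double-logarithmic stability estimate for a time-dependent potential in a parabolic equation on a conformally transversally anisotropic manifold, assuming stability of an attenuated geodesic ray transform. We give a short proof based on one weighted energy identity and on polynomial approximation in one variable. The proof also shows that the ray transform assumption is unnecessary, that lateral measurements suffice, and that the estimate holds in $L^\infty$ with a larger exponent.

## 1. Introduction

### The problem

Let $(M_0,g_0)$ be a smooth compact connected Riemannian manifold of dimension $n-1\ge2$ with nonempty boundary. Let $M\subset\mathbb R\times M_0^{\rm int}$ be a compact $n$-dimensional submanifold with smooth boundary, with the metric
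$$g=c\,(dx_1^2\oplus g_0),$$
where $c$ is smooth and positive. Such a manifold is called conformally transversally anisotropic (CTA). We write its points as $(x_1,x')$.

Let $\nu$ be the outward unit normal. Fix open sets $\Gamma_{\rm D},\Gamma_{\rm N}\subset\partial M$ with
$$\partial M_+\subset\Gamma_{\rm D},\qquad \partial M_-\subset\Gamma_{\rm N},\qquad\text{where }\ \partial M_\pm=\{x\in\partial M:\pm\partial_\nu x_1\ge0\}.$$
For $T>0$ put $Q=(0,T)\times M^{\rm int}$, $\Sigma=(0,T)\times\partial M$, $\Sigma_{\rm D}=(0,T)\times\Gamma_{\rm D}$ and $\Sigma_{\rm N}=(0,T)\times\Gamma_{\rm N}$. We wish to recover $q(t,x)$ in
$$(c^{-1}\partial_t-\Delta_g+q)u=0\ \text{ in }Q,\qquad u|_\Sigma=f,\qquad u(0)=u_0. \tag{1}$$
Throughout, $q_1,q_2$ are real potentials with
$$\|q_j\|_{W^{1,\infty}(Q)}\le m,\qquad q_1=q_2\ \text{ on }\Sigma. \tag{2}$$
For $s>0$ define the continuous increasing function
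$$\Psi_s(r)=\begin{cases}0,&r=0,\\ r+(\log|\log r|)^{-s},&0<r<e^{-e},\\ r+1,&r\ge e^{-e}.\end{cases}$$

### Previous results

Zheng, Duan and Jing [13] consider the input–output map
$$\Lambda_q:(u_0,f)\mapsto\big(u(T),\partial_\nu u|_{\Sigma_{\rm N}}\big),\qquad \operatorname{supp}f\subset\overline{\Sigma_{\rm D}}.$$
They write $\|\Lambda_{q_1}-\Lambda_{q_2}\|_*$ for the operator norm of the difference, with inputs measured in $H^{-1}(M)\times H^{-1/2,-1/4}(\Sigma)$ and outputs in $H^1_0(M)\times H^{1/2,1/4}(\Sigma_{\rm N})$. Their main theorem [13, Theorem 1.2] is the estimate
$$\|q_1-q_2\|_{H^{-1}(Q)}\le C\,\Psi_s\big(\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\big) \tag{3}$$
for potentials satisfying (2) and $0<s<1/(4(\ell+1))$.

That theorem is conditional on [13, Assumption 1]. The assumption asks that, for some $\ell>1$, the attenuated ray transform over a suitable compact family of geodesics of $M_0$ control the $H^{-\ell}$ norm of functions supported near the projection of $M$, uniformly for small attenuations. They verify it for simple $M_0$ and for certain regular families of geodesics, and obtain (3) for $s<1/8$ in those cases [13, Theorem 1.1 and Corollary 1.3].

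To my knowledge theirs is the only proof of (3) in this generality. It uses Gaussian beams with a uniform concentration rate, boundary Carleman estimates, Hahn–Banach solvability, traces of negative order and quantitative analytic continuation. Verifying the assumption uses pseudodifferential calculus.

For Euclidean domains, Choulli and Kian [3] had proved double-logarithmic stability from lateral partial data, for potentials that are merely bounded. Uniqueness results are available for simple transversal manifolds [8, 14], and for CTA manifolds with injective attenuated ray transforms [7, 12].

### What is new

For real $f\in C_c^\infty(\Sigma_{\rm D})$ let $\mathcal N_qf=\partial_\nu u|_{\Sigma_{\rm N}}$, where $u$ solves (1) with $u_0=0$. Put
$$E=\sup\big\{\|(\mathcal N_{q_1}-\mathcal N_{q_2})f\|_{L^2(\Sigma_{\rm N})}:\ f\in C_c^\infty(\Sigma_{\rm D}),\ \|f\|_{L^2(\Sigma)}\le1\big\}.$$

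**Theorem.** *There is a constant $C$, depending only on the geometry, $T$, $m$, $\Gamma_{\rm D}$ and $\Gamma_{\rm N}$, such that all $q_1,q_2$ satisfying (2) obey*
$$\|q_1-q_2\|_{L^\infty(Q)}\le C\,\Psi_{1/4}(E).$$

Nothing is assumed about the geodesics of $M_0$. The initial state is zero, and the terminal state is not observed. We do not claim that the exponent $1/4$ is optimal.

**Corollary.** *Estimate (3) holds on every CTA manifold and for every $0<s\le1/4$. In particular, Theorems 1.1 and 1.2 and Corollary 1.3 of [13] follow.*

*Proof.* For $f\in C_c^\infty(\Sigma_{\rm D})$ the pair $(0,f)$ is an admissible input of $\Lambda_q$. The second component of its output is $\mathcal N_qf$, because by Green's formula a strong solution is also a transposition solution in the sense of [13]. The embeddings $L^2(\Sigma)\subset H^{-1/2,-1/4}(\Sigma)$ and $H^{1/2,1/4}(\Sigma_{\rm N})\subset L^2(\Sigma_{\rm N})$ therefore give
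$$E\le C_0\|\Lambda_{q_1}-\Lambda_{q_2}\|_*.$$
Finally $L^\infty(Q)\subset H^{-1}(Q)$, and $\Psi_{1/4}(C_0r)\le C\Psi_{1/4}(r)\le C\Psi_s(r)$ for $s\le1/4$. ∎

Our convention that $M_0$ is connected with nonempty boundary loses no case of [13]. Components can be treated separately. Assumption 1 of [13] excludes a closed component meeting the projection of $M$, since no geodesic from $\partial M_0$ reaches such a component.

### The method

We tilt the phase $x_1$ to $x_1+\kappa\rho(x')$, where $\kappa$ is small and $\rho$ is a truncated distance function on the transversal manifold. The proof has three steps.

1. The truncation adds only a nonnegative term to the conjugated heat operator, so an ordinary energy estimate applies. A multiplier that vanishes on the inaccessible boundary takes care of the partial data (Section 3).
2. Explicit amplitudes then give the integrals of the potential difference along the curves $x_1\mapsto(x_1,\gamma(\kappa x_1))$, where $\gamma$ is any transversal geodesic. These curves move only a short distance transversally, so conjugate points, self-intersections and trapping play no role (Section 4).
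3. For fixed $\gamma$, these curves and their translates along $\gamma$ are straight lines in the flat sheet $\mathbb R\times\gamma$. What remains is a problem about lines in the plane, which is solved by estimating moments (Section 5).

Several ideas come from earlier work. Varying the direction of a linear phase goes back to Bukhgeim and Uhlmann [2], and to [3] for the heat equation. Feizmohammadi [5] used energy estimates to construct exponential solutions with nonlinear phases, for simple metrics and full boundary data. That a weight need only satisfy an eikonal *inequality* is familiar from Davies's heat kernel bounds [4]. Salo [10] used flat sheets to invert the X-ray transform on product manifolds. The moment argument is Strichartz's [11], and quantitative versions are due to Andersson and Boman [1]. No theorem from these papers is used below.

## 2. Notation

We use one standard fact about parabolic equations [6, Chapter 4]. For a bounded potential, $u_0=0$ and $f\in C_c^\infty(\Sigma)$, problem (1) has a unique solution in
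$$H^{2,1}(Q)=L^2(0,T;H^2(M))\cap H^1(0,T;L^2(M)).$$
The same holds for the time-reversed problem. All functions below are real.

Embed $(M_0,g_0)$ in a closed connected manifold $(N,g_0)$ of the same dimension, and extend $c$ to a smooth positive function on $\mathbb R\times N$. After a translation, $M\subset(0,L)\times N$ with $L\ge1$. Fix $y_*\in\partial M_0$. Choose $\delta>0$ so that

- $5\delta$ is less than the injectivity radius of $N$, and
- the closed ball of radius $\delta$ about $y_*$ does not meet the projection of $M$ to $N$.

From now on gradients, inner products and $\nu$ refer to the product metric $\tilde g=dx_1^2\oplus g_0$. Spatial integrals use the measures
$$d\mu=c^{(n-2)/2}dV_{\tilde g}\quad\text{and}\quad c^{(n-2)/2}dS_{\tilde g}.$$
These changes preserve $\partial M_\pm$ and alter $E$ only by a bounded factor.

Let $\operatorname{div}$ be the divergence with respect to $\mu$, and let $\Delta=\operatorname{div}\nabla$. The divergence theorem and Green's formula hold in their usual form. Since $|g|^{1/2}=c^{n/2}|\tilde g|^{1/2}$ and $g^{jk}=c^{-1}\tilde g^{jk}$, we have $c\Delta_g=\Delta$. Thus the equation with potential $q_j$ reads
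$$(\partial_t-\Delta+V_j)u=0,\qquad V_j=cq_j.$$
Put
$$P_+=\partial_t-\Delta+V_1,\qquad P_-=-\partial_t-\Delta+V_2,\qquad p=V_2-V_1,$$
and write $\Gamma_+=\Gamma_{\rm D}$, $\Gamma_-=\Gamma_{\rm N}$, $t_+=0$, $t_-=T$.

Constants $C$, and the meaning of "large" and "small", depend only on the quantities listed in the Theorem. Extend $p$ by zero to $[0,T]\times\mathbb R\times N$. By (2), the extension is bounded by $C$ and is Lipschitz with constant $C$.

## 3. A weighted energy estimate

**Lemma 1.** *There are $w_\pm\in C^\infty(M)$ such that*
$$w_\pm\ge0\ \text{ and }\ \pm\partial_{x_1}w_\pm\ge2\ \text{ on }M,\qquad \operatorname{supp}(w_\pm|_{\partial M})\subset\Gamma_\pm .$$

*Proof.* Fix a sign. Let $\beta\in C^\infty(M)$ be positive in $M^{\rm int}$, with $\beta=0$ and $\nabla\beta=-\nu$ on $\partial M$. Let $\theta\in C^\infty(M)$ equal $1$ on $\partial M_\pm$, with $\theta|_{\partial M}$ supported in $\Gamma_\pm$. Put $z=\beta+\theta^2\ge0$.

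A zero of $z$ lies in $\partial M\setminus\partial M_\pm$, and at such a point
$$\pm\partial_{x_1}z=\pm\partial_{x_1}\beta=\mp\partial_\nu x_1>0.$$
Hence $z$ is bounded below by a positive constant on the compact set $\{\pm\partial_{x_1}z\le0\}$. It follows that $Az\pm\partial_{x_1}z>0$ on $M$ for a large constant $A$. Since
$$\pm\partial_{x_1}(e^{\pm Ax_1}z)=e^{\pm Ax_1}(Az\pm\partial_{x_1}z),$$
we may take $w_\pm$ to be a large multiple of $e^{\pm Ax_1}z$. ∎

Fix $\kappa_0\in(0,1]$ with
$$\kappa_0L\le\delta/2,\qquad \kappa_0|\nabla w_\pm|\le1\ \text{ on }M.$$
Given $0\le\kappa\le\kappa_0$, $\lambda\ge1$ and $\rho\in C^\infty(N)$ with $|\nabla\rho|\le1$, set
$$\psi=x_1+\kappa\rho(x'),\qquad \Phi=\lambda\psi+\lambda^2(1+\kappa^2)t.$$
Since $|\nabla\psi|^2=1+\kappa^2|\nabla\rho|^2$, the conjugated operators $\mathcal L_\pm=e^{\mp\Phi}P_\pm e^{\pm\Phi}$ are
$$\mathcal L_\pm R=P_\pm R\mp\lambda\big(2\langle\nabla\psi,\nabla R\rangle+R\,\Delta\psi\big)+\lambda^2\kappa^2\big(1-|\nabla\rho|^2\big)R. \tag{4}$$

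**Lemma 2.** *Let $R\in H^{2,1}(Q)$ satisfy $R(t_\pm)=0$ and $w_\pm R=0$ on $\Sigma$. Then for large $\lambda$, uniformly in $\kappa$ and $\rho$,*
$$\|R\|_{L^2(Q)}\le C\lambda^{-1}\|\mathcal L_\pm R\|_{L^2(Q)}+C\lambda^{-1/2}\|R\|_{L^2(\Sigma)}.$$

*Proof.* Write $w=w_\pm$. Multiply (4) by $wR$ and integrate over $Q$. The time derivative gives
$$\pm\int_QwR\,\partial_tR=\frac12\int_MwR(t_\mp)^2\ge0.$$
Since $wR=0$ on $\Sigma$, the Laplacian gives
$$\begin{aligned}-\int_QwR\,\Delta R&=\int_Qw|\nabla R|^2+\frac12\int_Q\langle\nabla w,\nabla (R^2)\rangle\\ &=\int_Qw|\nabla R|^2-\frac12\int_QR^2\Delta w+\frac12\int_\Sigma R^2\partial_\nu w.\end{aligned}$$
For the same reason, the terms linear in $\lambda$ give
$$\mp\lambda\int_Qw\operatorname{div}(R^2\nabla\psi)=\pm\lambda\int_QR^2\langle\nabla\psi,\nabla w\rangle\ge\lambda\int_QR^2,$$
where we used $\pm\langle\nabla\psi,\nabla w\rangle\ge2-\kappa_0|\nabla w|\ge1$. The last term of (4) contributes a nonnegative amount, and the potential contributes at least $-C\int_QR^2$. Adding these,
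$$(\lambda-C)\|R\|_{L^2(Q)}^2\le C\|\mathcal L_\pm R\|_{L^2(Q)}\|R\|_{L^2(Q)}+C\|R\|_{L^2(\Sigma)}^2.$$
For large $\lambda$ the lemma follows from Young's inequality. ∎

## 4. The data control line integrals

**Proposition 3.** *Suppose that $E\le\varepsilon$, where $\varepsilon>0$ is small. For every unit-speed geodesic $\gamma:\mathbb R\to N$, every $t_0\in[0,T]$ and every $\kappa\in[0,\kappa_0]$,*
$$\left|\int_0^Lp\big(t_0,x_1,\gamma(\kappa x_1)\big)\,dx_1\right|\le C|\log\varepsilon|^{-1/(4n+4)}.$$

*Proof.* Call the integral $I$. Let $\lambda$ be large and put $h=\lambda^{-1/(2n+2)}$, so that $h<\min(\delta,T)/2$. We shall prove
$$|I|\le Ch+e^{C_1\lambda^2}\varepsilon \tag{5}$$
with a constant $C_1>0$. The choice $\lambda^2=|\log\varepsilon|/(2C_1)$ then gives the proposition. Moving $t_0$ by at most $h$ changes $I$ by at most $Ch$, so we may assume $h\le t_0\le T-h$.

*The phase.* Let $y=\gamma(-2\delta)$ and $\omega_0=\dot\gamma(-2\delta)$. Use polar coordinates $x'=\exp_y(r\omega)$, where $0<r<5\delta$ and $\omega$ lies in the unit sphere of $T_yN$. For $|\tau|<\delta$, the point $\gamma(\tau)$ has coordinates $(2\delta+\tau,\omega_0)$.

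Fix $H\in C^\infty(\mathbb R)$ with $0\le H'\le1$, with $H(r)=r$ on $[\delta,3\delta]$, and with $H'=0$ outside $[\delta/2,4\delta]$. Define
$$\rho=H\big(\operatorname{dist}(y,\cdot)\big).$$
This function is constant near $y$ and outside the ball of radius $4\delta$, so it is smooth on $N$. It satisfies $|\nabla\rho|\le1$ and $|\rho|\le4\delta$. Define $\psi$ and $\Phi$ as in Section 3.

In the shell $\delta<r<3\delta$, the Gauss lemma gives $|\nabla\rho|=1$ and
$$\nabla\psi=Y:=\partial_{x_1}+\kappa\partial_r.$$
Write $d\mu=J\,dx_1\,dr\,d\omega$ there. Then $\Delta\psi=J^{-1}YJ$, so every smooth function $a$ satisfies
$$2\langle\nabla\psi,\nabla a\rangle+a\,\Delta\psi=2J^{-1/2}\,Y(J^{1/2}a)\quad\text{in the shell}. \tag{6}$$

*The amplitude.* Fix $\zeta\in C_c^\infty((-1,1))$ with $\zeta(0)=1$, and set
$$b(t,\tau,\omega)=\zeta\!\left(\frac{(t-t_0)^2+\tau^2+|\omega-\omega_0|^2}{h^2}\right),\qquad a=J^{-1/2}\,b(t,\,r-2\delta-\kappa x_1,\,\omega).$$
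For $0\le x_1\le L$ we have $|r-2\delta|\le h+\delta/2<\delta$ on the support of $a$. Thus $a$ extends by zero to a smooth function on $[0,T]\times[0,L]\times N$, which vanishes near $t=0$ and $t=T$.

By construction $Y(J^{1/2}a)=0$, and $|\nabla\rho|=1$ on the support of $a$. Hence (4) and (6) give
$$\mathcal L_\pm a=P_\pm a,\qquad |a|\le C,\qquad |P_\pm a|\le Ch^{-2}\le C\lambda^{1/2}\quad\text{in }Q. \tag{7}$$
The constants are independent of $y$, because $N$ is compact and $r$ stays in $[\delta,3\delta]$.

*The solutions.* Fix $\chi_\pm\in C_c^\infty(\Gamma_\pm)$ equal to $1$ on $\operatorname{supp}(w_\pm|_{\partial M})$. Let $u_\pm\in H^{2,1}(Q)$ solve the ordinary Dirichlet problems
$$P_\pm u_\pm=0,\qquad u_\pm(t_\pm)=0,\qquad u_\pm|_\Sigma=f_\pm:=\chi_\pm e^{\pm\Phi}a|_\Sigma.$$
Note that $f_+\in C_c^\infty(\Sigma_{\rm D})$, $f_-\in C_c^\infty(\Sigma_{\rm N})$ and $|f_\pm|\le e^{C\lambda^2}$.

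Define $R_\pm$ by $u_\pm=e^{\pm\Phi}(a+R_\pm)$. Then
$$\mathcal L_\pm R_\pm=-P_\pm a,\qquad R_\pm(t_\pm)=0,\qquad R_\pm|_\Sigma=(\chi_\pm-1)a.$$
In particular $w_\pm R_\pm=0$ on $\Sigma$. Lemma 2 and (7) yield
$$\|R_\pm\|_{L^2(Q)}\le C\lambda^{-1/2}. \tag{8}$$

*The integral identity.* Let $\tilde u$ solve $(\partial_t-\Delta+V_2)\tilde u=0$ with the same initial and Dirichlet data as $u_+$. Then $v=u_+-\tilde u$ satisfies
$$(\partial_t-\Delta+V_2)v=pu_+,\qquad v(0)=0,\qquad v|_\Sigma=0.$$
Multiply by $u_-$ and integrate by parts, using $P_-u_-=0$ and $u_-(T)=0$. This gives
$$\left|\int_Qp\,u_+u_-\right|=\left|\int_{\Sigma_{\rm N}}f_-\,\partial_\nu v\right|\le C\varepsilon\|f_+\|_{L^2(\Sigma)}\|f_-\|_{L^2(\Sigma)}\le e^{C\lambda^2}\varepsilon.$$
Since $u_+u_-=(a+R_+)(a+R_-)$, estimate (8) implies
$$\left|\int_Qp\,a^2\right|\le C\lambda^{-1/2}+e^{C\lambda^2}\varepsilon. \tag{9}$$

The factor $J^{-1}$ in $a^2$ cancels the density of $\mu$. Substituting $r=2\delta+\tau+\kappa x_1$, we find
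$$\int_Qp\,a^2=\int b(t,\tau,\omega)^2\left[\int_0^Lp\Big(t,x_1,\exp_y\big((2\delta+\tau+\kappa x_1)\omega\big)\Big)dx_1\right]dt\,d\tau\,d\omega.$$
The bracket equals $I$ at $(t,\tau,\omega)=(t_0,0,\omega_0)$. Because $p$ is Lipschitz, it differs from $I$ by at most $Ch$ on the support of $b$. Also $\int b^2\ge h^n/C$, since $b$ is a bump of width $h$ in $n$ variables. Dividing (9) by $\int b^2$, we obtain
$$|I|\le Ch+Ch^{-n}\big(\lambda^{-1/2}+e^{C\lambda^2}\varepsilon\big).$$
Since $\lambda^{-1/2}=h^{n+1}$, this proves (5). ∎

## 5. A lemma about lines in the plane

**Lemma 4.** *Let $A,D\ge1$ and $0<\kappa_0\le1$. Let $F:\mathbb R\times[0,\infty)\to\mathbb R$ be Lipschitz with constant $A$, and suppose that $F(x,\tau)=0$ whenever $x\notin[0,1]$ or $\tau\le\kappa_0$. Assume that*
$$\left|\int_0^1F(x,\tau+\kappa x)\,dx\right|\le\eta\qquad\text{for all }\tau\ge0,\ 0\le\kappa\le\kappa_0.$$
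*If $\eta>0$ is small, then $|F(x,\tau)|\le C|\log\eta|^{-1/4}$ for all $x$ and all $\tau\le D$. The constant and the smallness threshold depend only on $A$, $D$ and $\kappa_0$.*

*Proof.* We first bound the moments of $F(\cdot,\tau)$ and then recover its values from them.

*Moments.* Put $F_0=F$ and
$$F_j(x,\tau)=\int_0^\tau F_{j-1}(x,\sigma)\,d\sigma\quad(j\ge1),\qquad G_j(\tau,\kappa)=\int_0^1F_j(x,\tau+\kappa x)\,dx\quad(j\ge0),$$
where $0\le\kappa\le\kappa_0$. Each $F_j$ vanishes for $\tau\le\kappa_0$, so $G_j(0,\kappa)=0$. Moreover $|G_0|\le\eta$ and $\partial_\tau G_j=G_{j-1}$. By induction, and by differentiation under the integral sign, respectively,
$$|G_j(\tau,\kappa)|\le\frac{\tau^j}{j!}\,\eta,\qquad \partial_\kappa^jG_j(\tau,\kappa)=\int_0^1x^jF(x,\tau+\kappa x)\,dx. \tag{10}$$

Fix $\tau\le D$ and let $m_j=\int_0^1x^jF(x,\tau)\,dx$. For $j\ge1$ and $0<\alpha\le\kappa_0$, the mean value theorem for finite differences gives a point $\xi\in[0,\alpha]$ with
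$$\partial_\kappa^jG_j(\tau,\xi)=\Big(\frac j\alpha\Big)^j\sum_{i=0}^j(-1)^{j-i}\binom ji\,G_j\Big(\tau,\frac{i\alpha}j\Big).$$
By (10), the left side differs from $m_j$ by at most $A\alpha$. By (10) and $j^j\le e^jj!$, the right side is at most $(2eD/\alpha)^j\eta$ in absolute value. Hence
$$|m_j|\le A\alpha+(2eD/\alpha)^j\eta,$$
and this also holds for $j=0$. Given an integer $k\ge1$, take $\alpha=9^{-k}\kappa_0$. Then
$$|m_j|\le9^{-k}A+e^{Ck^2}\eta\qquad(0\le j\le2k). \tag{11}$$

*Values.* We use Landau's kernel from the classical proof of the Weierstrass theorem [9, Theorem 7.26]. Let $K(z)=c_k(1-z^2)^k$, normalized by $\int_{-1}^1K=1$. Integrating $(1-z^2)^k\ge1-kz^2$ over $|z|\le k^{-1/2}$ shows that $c_k\le\sqrt k$. Therefore
$$\int_{-1}^1|z|K(z)\,dz=\frac{c_k}{k+1}\le k^{-1/2}.$$
Let $x_0\in[0,1]$. Since $F(\cdot,\tau)$ vanishes outside $[0,1]$,
$$\int_0^1K(x-x_0)F(x,\tau)\,dx=\int_{-1}^1K(z)F(x_0+z,\tau)\,dz.$$
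The right side differs from $F(x_0,\tau)$ by at most $Ak^{-1/2}$. On the left,
$$K(x-x_0)=c_k\big((1-x_0^2)+2x_0x-x^2\big)^k$$
is a polynomial of degree $2k$ in $x$. The absolute values of its coefficients sum to at most $\sqrt k\,3^k$, because $(1-x_0^2)+2x_0+1\le3$. By (11),
$$|F(x_0,\tau)|\le Ak^{-1/2}+\sqrt k\,3^k\big(9^{-k}A+e^{Ck^2}\eta\big)\le2Ak^{-1/2}+e^{C_2k^2}\eta$$
with a constant $C_2>0$. Take $k=\lfloor(|\log\eta|/(2C_2))^{1/2}\rfloor$. The last term is then at most $\eta^{1/2}$, and the lemma follows. ∎

## 6. Proof of the Theorem

Suppose first that $E\le\varepsilon$ with $\varepsilon>0$ small. Fix $(t,x_1,x')\in Q$. Since $N$ is closed and connected, there is a unit-speed geodesic $\gamma:\mathbb R\to N$ with $\gamma(0)=y_*$ and $\gamma(\tau_0)=x'$, where $0\le\tau_0\le D:=1+\operatorname{diam}N$. Define
$$F(x,\tau)=p\big(t,Lx,\gamma(\tau)\big),\qquad x\in\mathbb R,\ \tau\ge0.$$
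This function is Lipschitz with constant $C$ and vanishes for $x\notin[0,1]$. By the choice of $\delta$ it also vanishes for $\tau\le\delta$, and hence for $\tau\le\kappa_0$.

For $\tau\ge0$ and $0\le\kappa\le\kappa_0$, apply Proposition 3 to the geodesic $\gamma(\tau+\cdot)$ with slope $\kappa/L$. After rescaling the integration variable by $L$, it gives
$$\left|\int_0^1F(x,\tau+\kappa x)\,dx\right|\le\eta:=C|\log\varepsilon|^{-1/(4n+4)}.$$
Lemma 4 now yields
$$|p(t,x_1,x')|=|F(x_1/L,\tau_0)|\le C|\log\eta|^{-1/4}\le C\big(\log|\log\varepsilon|\big)^{-1/4}.$$
The constants do not depend on the point, and $p=c(q_2-q_1)$. Thus there is $\varepsilon_0\in(0,e^{-e})$ such that
$$\|q_1-q_2\|_{L^\infty(Q)}\le C\big(\log|\log\varepsilon|\big)^{-1/4}\qquad\text{whenever }E\le\varepsilon\text{ and }0<\varepsilon\le\varepsilon_0.$$

If $0<E\le\varepsilon_0$, take $\varepsilon=E$. If $E=0$, let $\varepsilon\to0$. If $E>\varepsilon_0$, use $\|q_1-q_2\|_{L^\infty(Q)}\le2m$ and $\Psi_{1/4}(E)\ge\Psi_{1/4}(\varepsilon_0)>0$. ∎
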